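\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\epsilon}

\begin{document}
\title[The error term for $\sigma_z^{(k)}(n)$]{Omega theorems and an upper bound for the error term of the generalized divisor function $\sigma_z^{(k)}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_{z,k}(x)$ be the error term in the summatory function of $\sigma_z^{(k)}(n)=\sum_{d^k\mid n}d^z$, where $k>1$. For $-1/2<z<k/2$, we show that it exceeds $x^{(1+2z)/(2k+2)}$ by a power of $\log x$ in both directions. The power is the conjecturally optimal one unless $0\le z<(k-1)/4$. In particular, we gain a power of $\log x$ in the negative direction of the asymmetric divisor problem. In part of the range, such values are found in every large dyadic interval. We also obtain cancellation in sums of $e(x/n^k)$ of length $\exp((\log x)^\e)$, well below the range of Vinogradov's method, and deduce that $\Delta_{-1,k}(x)\ll(\log x)^\e$ for every integer $k\ge2$.
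\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A summation formula of Vorono\"{\i} type expresses the error term of a counting problem as a trigonometric series. For the Dirichlet divisor problem, Hardy \cite{hardy} used such a series to prove $\Delta(x)=\Omega_+((x\log x)^{1/4}\log\log x)$. Following work of Hafner, Soundararajan \cite{sound} and others, Lamzouri \cite{lam} reached the conjectured order in this direction. Negative values are harder to produce, since Dirichlet's approximation theorem only brings the phases close to zero. The bound of Corr\'adi and K\'atai \cite{ck} exceeds $x^{1/4}$ by a factor $(\log x)^{o(1)}$.

The same disparity occurs in the asymmetric divisor problem \cite{kratzel}. For integers $1\le a<b$, it concerns
\[
\Delta(a,b;x):=\sum_{n^ad^b\le x}1-\zeta(b/a)x^{1/a}-\zeta(a/b)x^{1/b}.
\]
Its expected size is about $x^{1/(2a+2b)}$. Hafner \cite{haf88} gained a power of $\log x$ over this in the positive direction, but only a factor of Corr\'adi--K\'atai type in the negative one.

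Dixit, Maji and Vatwani \cite{dmv} established a Vorono\"{\i} summation formula for
\[
\sigma_z^{(k)}(n):=\sum_{d^k\mid n}d^z\qquad(-1<\Re(z)<k),
\]
whose Dirichlet series is $\zeta(s)\zeta(ks-z)$. In their Section 2.1, they propose using it to find omega results and upper bounds for
\begin{equation}\label{def}
\Delta_{z,k}(x):=\sum_{nd^k\le x}d^z-\sum_{\rho\in\{1,(1+z)/k\}}\operatorname*{Res}_{s=\rho}\,\zeta(s)\zeta(ks-z)\frac{x^s}{s}.
\end{equation}
This definition makes sense for rational $k$, and $\Delta(a,b;x)=\Delta_{0,b/a}(x^{1/a})$. For omega results when $k=1$, see Hafner \cite{haf82}. Related results on Riesz sums are due to Roy, Sahoo and Vatwani \cite{rsv}.

At the edge $z=-1$, the classical upper bound is Walfisz's $\Delta_{-1,1}(x)\ll(\log x)^{2/3}$ \cite{walfisz}. Its exponent comes from Vinogradov's method, which handles sums of $e(x/n^k)$ of length $N$ only when $\log N\gg(\log x)^{2/3}$. We know of no shorter range in the literature for $k\ge2$.

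In this paper, we take up both questions of \cite{dmv} for $k>1$.

\section{Main results}
Throughout, $z$ is real, $e(t)=e^{2\pi it}$, and implied constants may depend on $k$, $z$, $\e$ and fixed test functions. For $-1/2<z<k/2$, put
\[
A:=\frac{k-2z}{2(k+1)},\qquad B:=\frac{1+2z}{2(k+1)},\qquad \mu:=\max\{A,B\}.
\]
Thus $A$ and $B$ are positive and $A+B=1/2$.

\begin{theorem}\label{omega}
Let $k>1$ be rational and $-1/2<z<k/2$. Then $\Delta_{z,k}(x)=\Omega_+(x^B(\log x)^\mu)$, and
\[
\Delta_{z,k}(x)=\begin{cases}\Omega_-(x^B(\log x)^A),&\text{if }z<0,\\ \Omega_-(x^B(\log x)^B),&\text{if }z\ge0.\end{cases}
\]
In particular, $\Delta_{z,k}(x)=\Omega_\pm(x^B(\log x)^\mu)$ if $z<0$ or $z\ge(k-1)/4$.
\end{theorem}

Our second result locates large values of both signs. For large $k$ and small $z\ge0$, it also improves the negative bound above.

\begin{theorem}\label{dyadic}
In the setting of Theorem \ref{omega}, suppose that $\mu>1/3$, and let $\e>0$. For every sufficiently large $X$, there are $x_+,x_-\in[X,2X]$ with
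\[
\pm\Delta_{z,k}(x_\pm)\ge X^B(\log X)^{\frac{3\mu-1}{2}-\e}.
\]
\end{theorem}

Letting $z=0$ and $k=b/a$, we obtain the following.

\begin{corollary}\label{asym}
Let $1\le a<b$ be integers and $\theta=1/(2a+2b)$. Then
\[
\Delta(a,b;x)=\Omega_+\big(x^\theta(\log x)^{b\theta}\big),\qquad \Delta(a,b;x)=\Omega_-\big(x^\theta(\log x)^{a\theta}\big).
\]
If $b>2a$, then every interval $[X,2X]$ with $X$ large contains points at which $\Delta(a,b;x)$ has either prescribed sign and absolute value at least $X^\theta(\log X)^{(b/2-a)\theta-\e}$.
\end{corollary}

The last assertion uses Theorem \ref{dyadic} with $2$ replaced by $2^{1/a}$. Its proof works for any fixed ratio greater than $1$. We now turn to upper bounds.

\begin{theorem}\label{expsum}
Let $k\ge2$ be an integer, $0<\e<1$, and let $x$ be large. If $x\le X\le x^2$ and $\exp((\log x)^\e)\le N<N'\le2N\le x^{1/(k+1)}$, then
\[
\sum_{N<n\le N'}e\Big(\frac{X}{n^k}\Big)\ll N\,\frac{(\log x)^{2\e/3}}{\log N}.
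\]
\end{theorem}

\begin{theorem}\label{edge}
For every integer $k\ge2$ and every $\e>0$,
\[
\sum_{n\le x}\sigma_{-1}^{(k)}(n)=\zeta(k+1)x-\frac{\log x}{2k}+O\big((\log x)^\e\big).
\]
\end{theorem}

\subsection{The results in context}
The heuristic of \cite{sound,lam} predicts that the maximum of a Vorono\"{\i} series is governed by the sum of its $\log x$ largest coefficients. In our case this sum is $(\log x)^{\mu+o(1)}$, so the exponent $\mu$ is expected to be optimal. Theorem \ref{omega} also shows that the bound $\Delta_{z,k}(x)\ll x^{1/3}\log^2x$ anticipated in \cite{dmv} fails for $(2k-1)/6<z<k/2$. The error term in Theorem \ref{edge} is unbounded, because $\sigma_{-1}^{(k)}(n)$ is, so $\e$ cannot be replaced by $0$ there.

The $\Omega_+$ part of Theorem \ref{omega} is a direct application of Lamzouri's resonance theorem. The $\Omega_-$ part averages around an almost period, in the manner of Hardy \cite{hardy} and Szeg\H{o} and Walfisz \cite{sw}. When $z=0$, the leading term of our average vanishes, but a double pole leaves a negative term behind. Theorem \ref{dyadic} rests on a quantitative independence property of fractional powers. Theorem \ref{expsum} combines random sampling with the principle of Gallagher's larger sieve \cite{gallagher}. The use of multilinear forms for short sums of reciprocals goes back to Karatsuba \cite{kar}; see also \cite{bg}.

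\section{Preliminaries}
We write $\widehat K(\xi)=\int K(v)e(-\xi v)\,dv$ and $\psi(t)=t-\lfloor t\rfloor-1/2$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. For $\chi(s):=\zeta(s)/\zeta(1-s)$, fixed real $c$ and $\tau\ge1$, Stirling's formula gives
\begin{equation}\label{chi}
\chi(c+i\tau)=\Big(\frac{\tau}{2\pi}\Big)^{\frac12-c-i\tau}e^{i(\tau+\pi/4)}\big(1+O(1/\tau)\big).
\end{equation}

The following is \cite[Theorem 1.2]{lam} with phase $-\pi/4$, $r=1/3$ and $\delta=1/10$.

\begin{theorem}[Lamzouri]\label{res}
Let $f_\nu\ge0$ be summable, let $\lambda_\nu>0$, and let $\mathcal M$ be a finite set of indices. For large $U$,
\[
\max_{\sqrt U\le u\le U}\sum_\nu f_\nu\cos\Big(2\pi\lambda_\nu u-\frac\pi4\Big)\ge\frac1{30}\sum_{\nu\in\mathcal M}f_\nu-O\Big(2^{|\mathcal M|}U^{-1/5}\sum_\nu f_\nu\Big).
\]
\end{theorem}

We also need some classical facts. Positive real roots of positive integers are linearly independent over $\mathbb Q$ if their pairwise ratios are irrational \cite{bes}. For large $P$ and $P^{2/3}\le H\le P$, the interval $(P,P+H]$ contains $\gg H/\log P$ primes \cite{ingham}. If $f$ is multiplicative and $0\le f\le1$, then \cite[Theorem 01]{ht}
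\begin{equation}\label{mult}
\sum_{n\le N}f(n)\ll N\exp\Big(-\sum_{p\le N}\frac{1-f(p)}p\Big).
\end{equation}
Finally, let $f$ be real-valued on an interval $I$ of length at most $N$, where $N\ge1$. Then (see \cite{gk,kratzel})
\begin{align}
\sum_{n\in I}\psi(f(n))&\ll\frac NH+\sum_{h\le H}\frac1h\Big|\sum_{n\in I}e(hf(n))\Big|&&(H\ge1),\label{et}\\
\sum_{n\in I}\psi(f(n))&\ll N\lambda^{1/3}+\lambda^{-1/2}&&(|f''|\asymp\lambda\text{ on }I).\label{vdc}
\end{align}

\section{A smoothed Vorono\"{\i} formula for $\Delta_{z,k}(x)$}
In Sections 4--6, $k>1$ is rational and $-1/2<z<k/2$. Put
\[
\alpha=\frac1{k+1},\qquad\beta=\frac k{k+1},\qquad c_k=(k+1)k^{-\beta}.
\]
For $\nu=(m,n)\in\mathbb N^2$, let
\[
\lambda_\nu=m^\beta n^\alpha,\qquad a_\nu=m^{A-1}n^{B-1}.
\]
There are $O(Y^{k+1})$ indices with $\lambda_\nu\le Y$, and
\begin{equation}\label{dual}
\mathcal Z(w):=\sum_\nu a_\nu\lambda_\nu^{-w}=\zeta(1-A+\beta w)\zeta(1-B+\alpha w).
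\end{equation}
Define $G$ by $G(c_kx^\alpha)=\pi\sqrt{k+1}\,(kx)^{-B}\Delta_{z,k}(x)$. For a real function $K\in C_c^\infty(\mathbb R)$, put
\begin{align*}
G_\Lambda(u)&=\int K(v)G(u+v/\Lambda)\,dv,\\
\Phi(\xi,\vartheta)&=\int K(v)\cos\Big(2\pi(\vartheta+\xi v)-\frac\pi4\Big)dv.
\end{align*}
We need the following asymptotic form of the summation formula of \cite{dmv}.

\begin{proposition}\label{vor}
Let $\delta=\min\{1/2,1/2+z\}$. For $\Lambda\ge1$ and large $u$,
\[
G_\Lambda(u)=\sum_\nu a_\nu\Phi(\lambda_\nu/\Lambda,\lambda_\nu u)+O(\Lambda^{2k+1}u^{-\delta}).
\]
\end{proposition}

\begin{proof}
Let $W(w)=\int\Lambda K(\Lambda(t-u))t^{-w}dt$. This function is entire, and integration by parts gives
\[
W(w)\ll_j u^{-\Re(w)}\big(1+|w|/(u\Lambda)\big)^{-j}
\]
in vertical strips, for every $j$. Write $w=\frac12+z-(k+1)s$, so that $x^{s-B}=(t/c_k)^{-w}$ when $t=c_kx^\alpha$.

Apply Mellin inversion to the first sum in \eqref{def} and move the contour to $\Re(s)=-1$. The residues at $1$ and $(1+z)/k$ cancel the main terms, while the residue at $0$ is $O(u^{-1/2-z})$. By the functional equation,
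\[
G_\Lambda(u)=\frac1{2\pi i}\int_{(-1)}\pi\sqrt{k+1}\,k^{-B}c_k^w\,\frac{\chi(s)\chi(ks-z)}s\,\mathcal Z(w)W(w)\,ds+O(u^{-\delta}).
\]
On this line $\Re(w)=w_0:=k+z+3/2$, and \eqref{dual} converges absolutely.

Let $g(w)=(2\pi)^{-w}\Gamma(w)\cos(\frac{\pi w}2-\frac\pi4)$. For $s=-1+i\tau$ with $\tau\ge1$, put $E=(\tau/2\pi)^{z-(k+1)s}e^{i(k+1)\tau}$. Up to factors $1+O(1/\tau)$, \eqref{chi} gives
\begin{align*}
\frac{\chi(s)\chi(ks-z)}s&=\frac{k^{1/2+z-ks}}{2\pi}E,\\
g(w)&=\tfrac12e^{-i\pi/4}\chi(1-w)=\tfrac12(k+1)^{z-(k+1)s}E.
\end{align*}
Using conjugation for negative $\tau$, we find that on the whole line
\[
\pi\sqrt{k+1}\,k^{-B}c_k^w\,\frac{\chi(s)\chi(ks-z)}s=(k+1)g(w)+O(|w|^{w_0-3/2}).
\]
The error contributes $O(u^{-w_0}(u\Lambda)^{w_0-1/2})$, which is admissible. The main part is $\frac1{2\pi i}\int_{(w_0)}g(w)\mathcal Z(w)W(w)\,dw$. We integrate it termwise, using
\[
\frac1{2\pi i}\int_{(w_0)}g(w)W(w)\lambda^{-w}dw=\Phi(\lambda/\Lambda,\lambda u).
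\]
To verify this, put $y=2\pi\lambda te^{\pm i\phi}$ in $e^{-y}=\frac1{2\pi i}\int_{(w_0)}\Gamma(w)y^{-w}dw$, integrate against $\Lambda K(\Lambda(t-u))$, and let $\phi\uparrow\pi/2$. The decay of $W$ justifies the limit.
\end{proof}

We call $K$ a \emph{standard kernel} if it is even, $K\ge0$, $\widehat K\ge0$, $\widehat K(0)=1$, and $\widehat K\ge1/2$ on $[-1,1]$. The self-convolution of a narrow even bump of mass $1$ is an example. For such a kernel,
\begin{equation}\label{std}
\Phi(\xi,\vartheta)=\widehat K(\xi)\cos(2\pi\vartheta-\pi/4).
\end{equation}

\section{Oscillations of both signs: Proof of Theorem \ref{omega}}
If $K\ge0$, a large value of $G_\Lambda(u)$ forces a value of $G$ of the same sign and at least comparable size at some point $u+O(1)$. It therefore suffices to study $G_\Lambda$.

\subsection{Positive values}
Take a standard kernel and $\Lambda=\lfloor\frac1{10}\log U\rfloor$. Apply Theorem \ref{res} with $f_\nu=a_\nu\widehat K(\lambda_\nu/\Lambda)$. As $\mathcal M$, take $\{(m,1):m\le\Lambda\}$ if $\mu=A$, and $\{(1,n):n\le\Lambda\}$ otherwise. Since $\sum f_\nu\ll\Lambda^{k+1}$, Proposition \ref{vor} and \eqref{std} give $G_\Lambda(u)\gg\Lambda^\mu$ for some $u\in[\sqrt U,U]$. This proves the $\Omega_+$ assertion.

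\subsection{Negative values}
The poles of $\mathcal Z$ are at $A/\beta=\frac12-\frac zk$ and $B/\alpha=\frac12+z$. Let $\omega\ge1/2$ be the larger of these.

\begin{lemma}\label{neg}
There are $K\ge0$ and $c>0$ such that, for all large $\Lambda$,
\[
\sum_\nu a_\nu\Phi(\lambda_\nu/\Lambda,0)\le-c\Lambda^\omega.
\]
\end{lemma}

\begin{proof}
The function $\phi_K(w)=\int_0^\infty\Phi(\xi,0)\xi^{w-1}d\xi$ is holomorphic for $\Re(w)>0$ and decays rapidly on vertical lines. The sum equals $\frac1{2\pi i}\int_{(\omega+1)}\phi_K(w)\mathcal Z(w)\Lambda^wdw$, which is the residue at $\omega$ plus $o(\Lambda^\omega)$.

If $K\ge0$ is nonzero and supported in $(-\infty,0)$, then
\begin{equation}\label{phi}
\phi_K(w)=(2\pi)^{-w}\Gamma(w)\cos\Big(\frac{\pi w}2+\frac\pi4\Big)\int K(v)|v|^{-w}dv.
\end{equation}
This holds first for $0<\Re(w)<1$, and then by analytic continuation.

Suppose $z=0$. Then $\omega=1/2$ and $\mathcal Z(w)\sim(\alpha\beta)^{-1}(w-\frac12)^{-2}$. The function \eqref{phi} has a simple zero at $1/2$ with negative derivative. The residue is thus $(\alpha\beta)^{-1}\phi_K'(\frac12)\Lambda^{1/2}$, as required.

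Suppose $z\ne0$. The pole at $\omega$ is simple, with positive residue $\zeta(1+z)/\alpha$ or $\zeta(1-z/k)/\beta$. So we need $\phi_K(\omega)<0$. For $1/2<\omega\le1$, this follows from \eqref{phi}.

For $\omega>1$, take a standard kernel $K_1$ and a nonnegative $K_0\in C_c^\infty$ with $K_0(v)\ge K_1(Rv)$ for all $v$ and all $R\ge1$. Then $K(v)=K_0(v)-K_1(Rv)$ is nonnegative, and
\[
\phi_K(\omega)=\phi_{K_0}(\omega)-R^{\omega-1}\phi_{K_1}(\omega).
\]
Since $\phi_{K_1}(\omega)>0$ by \eqref{std}, this is negative for large $R$.
\end{proof}

Fix this $K$. Let $\gamma=\beta$ if $z<0$, and $\gamma=\alpha$ if $z\ge0$. The exponent to be proved is $\gamma\omega$.

For $0<p<1$, the series $\sum a_\nu^p\lambda_\nu^{-w}$ is a product of two zeta functions, with poles at
\[
p\Big(\frac12-\frac zk\Big)+\frac{1-p}\beta\qquad\text{and}\qquad p\Big(\frac12+z\Big)+\frac{1-p}\alpha.
\]
Since $\alpha<\beta$, we may fix $p$ so close to $1$ that these are distinct and the larger is $\omega_p:=p\omega+(1-p)/\gamma$. Summing first over the corresponding variable gives $\sum_{\lambda_\nu\le Y}a_\nu^p\ll Y^{\omega_p}$. Hence the numbers $b_\nu=a_\nu|\widehat K(\lambda_\nu/\Lambda)|$ satisfy $\sum b_\nu^p\ll\Lambda^{\omega_p}$.

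Let $\eta>0$ be small and put $\tau=\eta\Lambda^{\omega-1/\gamma}$. Then
\[
H:=\sum_\nu(b_\nu/\tau)^p\ll\eta^{-p}\Lambda^{1/\gamma}.
\]
By Dirichlet's theorem, there is $u\ge e^\Lambda$ such that $\|\lambda_\nu u\|\le\tau/b_\nu$ whenever $b_\nu>\tau$, and
\[
\log u\le\Lambda+\sum_{b_\nu>\tau}\log\lceil b_\nu/\tau\rceil\ll\Lambda+H\ll_\eta\Lambda^{1/\gamma}.
\]
Now $|\Phi(\xi,\vartheta)-\Phi(\xi,0)|\le2\pi\|\vartheta\|\,|\widehat K(\xi)|$. The series in Proposition \ref{vor} therefore differs from the one in Lemma \ref{neg} by at most
\[
2\pi\sum_\nu\min\{b_\nu,\tau\}\le2\pi\tau H\ll\eta^{1-p}\Lambda^\omega.
\]
Fixing $\eta$ small enough, we get $-G_\Lambda(u)\gg\Lambda^\omega\gg(\log u)^{\gamma\omega}$. Letting $\Lambda\to\infty$ completes the proof.\qed

\section{Large values in dyadic intervals: Proof of Theorem \ref{dyadic}}
In this section, $\gamma=\beta$ if $\mu=A$, and $\gamma=\alpha$ otherwise. Thus $m^\gamma$ occurs among the $\lambda_\nu$ with coefficient $m^{\mu-1}$. Let $\ell$ be the common denominator of $\alpha$ and $\beta$ in lowest terms.

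\subsection{Independence of fractional powers}
Let $Q$ be a large integer and let $\mathcal P$ be the set of coprime pairs $(p,q)\in[Q,2Q]^2$, so that $|\mathcal P|\asymp Q^2$. Put
\[
J=\lceil Q\log^2Q\rceil,\qquad M=Q^{3/2}\log^2Q,\qquad\eta=\exp(-Q\log^4Q).
\]
Choose distinct fractions $y_j=u_j/v_j\in[1,2]$, $1\le j\le J$, with $1\le v_j\le3\sqrt J$. The proof of the next lemma is in the spirit of the lower bounds of Borwein, Erd\'elyi and K\'os \cite{bek} for polynomials with bounded coefficients.

\begin{lemma}\label{sep}
Let $F(y)=\sum_{\mathcal P}c_{p,q}(p+qy)^\gamma$, where the $c_{p,q}\in\{0,\pm1\}$ are not all zero. Then $\max_j|F(y_j)|\ge\eta$.
\end{lemma}

\begin{proof}
Let $r\in[\frac12,2]$ be the least ratio $p/q$ with $c_{p,q}\ne0$. The function
\[
f(w)=Q^{-4}(1+w)^{-2}F(w^2-r)
\]
is holomorphic and bounded by $1$ in $\Re(w)>0$.

Every other ratio in $F$ exceeds $r$ by at least $d=1/(4Q^2)$. For $l=\lceil3\log Q/\log2\rceil$, we have
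\[
\frac{F^{(l)}(d-r)}{l!}=\binom\gamma l\sum_{\mathcal P}c_{p,q}q^\gamma\Big(d+\frac pq-r\Big)^{\gamma-l}.
\]
The term with $p/q=r$ dominates, since each other term is $O(Q^{-3})$ times as large. The expression is therefore $\gg l^{-2}d^{\gamma-l}$ in modulus. By Cauchy's estimate, there is $w_0$ with $|w_0^2-d|=d/2$, $\Re(w_0)\asymp1/Q$ and $|f(w_0)|\ge Q^{-10}$.

Suppose that $|F(y_j)|<\eta$ for all $j$. Put $w_j=\sqrt{y_j+r}\in[1,2]$ and $\xi(w)=(w-1)/(w+1)$. The points $\xi(w_j)$ are $\gg1/J$ apart. So the Lagrange polynomial $\mathcal L$ with $\mathcal L(\xi(w_j))=f(w_j)$ satisfies $|\mathcal L|\le\eta\exp(O(J\log J))\le e^{-Q}$ on the unit disc.

Dividing $f-\mathcal L\circ\xi$ by the Blaschke product with zeros $w_j$, we obtain
\[
|f(w_0)|\le e^{-Q}+2\prod_{j\le J}\Big|\frac{w_0-w_j}{w_0+w_j}\Big|\le e^{-Q}+2(1-c/Q)^J
\]
for some $c>0$. This is less than $Q^{-10}$, a contradiction.
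\end{proof}

\begin{proposition}\label{ind}
There is a set $\mathcal D$ of $\ell$-th-power-free integers in $[1,M]$, with $Q/\log^4Q\le|\mathcal D|\le Q$, such that
\begin{equation}\label{diss}
\Big|\sum_{m\in\mathcal D}e_mm^\gamma\Big|\ge\eta^2\qquad\text{for all nonzero }(e_m)\in\{0,\pm1,\pm2\}^{\mathcal D}.
\end{equation}
\end{proposition}

\begin{proof}
For $\mathcal A\subset\mathcal P$, let $\Sigma_j(\mathcal A)=\sum_{\mathcal A}(pv_j+qu_j)^\gamma$. By Lemma \ref{sep}, the vectors $(\Sigma_j(\mathcal A))_{j\le J}$ are $\eta$-separated in the maximum norm. Hence, for some $j$, the numbers $\Sigma_j(\mathcal A)$ meet at least $2^{|\mathcal P|/J}$ of the intervals $[i\eta,(i+1)\eta)$.

Since $pv_j+qu_j\le M$, each of these numbers is a sum of at most $|\mathcal P|M\le Q^4$ terms $m^\gamma$, where $m\le M$ is $\ell$-th-power-free and repetitions are allowed.

Let $\mathcal D$ be a maximal set of such $m$ satisfying \eqref{diss}. By maximality, every $2m^\gamma$ lies within $2\eta^2$ of an integer combination of the $n^\gamma$, $n\in\mathcal D$, with coefficients at most $4$ in modulus. So every $\Sigma_j(\mathcal A)$ lies within $Q^4\eta^2\le\eta$ of one of $(8Q^4+1)^{|\mathcal D|}$ fixed numbers. Thus
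\[
3(8Q^4+1)^{|\mathcal D|}\ge2^{|\mathcal P|/J},
\]
which gives $|\mathcal D|\gg Q/\log^3Q$. Pass to a subset if necessary.
\end{proof}

\subsection{A Riesz product}
Put $U=c_kX^\alpha$ and $Q=\lfloor\log U/(\log\log U)^5\rfloor$, so that $2^Q\eta^{-2}\le\sqrt U$. We may assume that $\e$ is small.

For each $\nu$ with $\lambda_\nu\le M^2$, \eqref{diss} shows that at most one vector $(e_m)\in\{0,\pm1\}^{\mathcal D}$ satisfies
\begin{equation}\label{near}
\Big|\lambda_\nu-\sum e_mm^\gamma\Big|<\eta^2/2.
\end{equation}
Fix a large integer $L$, and suppose this vector has at most $L$ nonzero entries. The difference in \eqref{near} is then an algebraic integer of degree at most $\ell^{L+1}$, with all conjugates $O_L(M^2)$. Its norm is less than $1$ in modulus for large $Q$, so it vanishes. The numbers $m^\gamma$, $m\in\mathcal D$, have pairwise irrational ratios. By linear independence, the vector has exactly one nonzero entry, and $\lambda_\nu=m^\gamma$.

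Now retain each element of $\mathcal D$ independently with probability $Q^{-\e/2}$. There are $O(M^{2k+2})$ vectors satisfying \eqref{near} for some $\nu$ under consideration. If $L$ is large enough, the expected number of those with more than $L$ nonzero entries whose whole support is retained is at most $1$.

Deleting an element from each such support, we obtain $\mathcal S\subset\mathcal D$ with $|\mathcal S|\ge Q^{-\e/2}|\mathcal D|-1$. For vectors supported on $\mathcal S$, \eqref{near} holds only in the trivial cases $\lambda_\nu=m^\gamma$.

Define
\[
R_\pm(u)=\prod_{m\in\mathcal S}\Big(1\pm\cos\Big(2\pi m^\gamma u-\frac\pi4\Big)\Big)\ge0.
\]
Fix a smooth $V\ge0$ of mass $1$ with compact support in $(1,2^\alpha)$, and write $\langle f\rangle=\int f(Ut)V(t)\,dt$. We have $\langle e(\xi u)\rangle\ll1/(U|\xi|)$, and the coefficients of $R_\pm$ have total modulus at most $2^Q$. Hence $\langle R_\pm\rangle=1+O(U^{-1/2})$. Likewise, for $\lambda_\nu\le M^2$,
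\[
\Big\langle R_\pm(u)\cos\Big(2\pi\lambda_\nu u-\frac\pi4\Big)\Big\rangle=O(U^{-1/2})+\begin{cases}\pm\frac12,&\text{if }\lambda_\nu=m^\gamma,\ m\in\mathcal S,\\0,&\text{otherwise.}\end{cases}
\]
Apply Proposition \ref{vor} with a standard kernel and $\Lambda=M$. The terms with $\lambda_\nu>M^2$ total $o(1)$ uniformly in $u$. Since all $a_\nu$ are positive,
\[
\pm\langle R_\pm G_M\rangle\ge\frac14\sum_{m\in\mathcal S}m^{\mu-1}-o(1)\gg\frac{Q^{(3\mu-1)/2-\e/2}}{\log^6Q}.
\]
As $R_\pm$, $V$ and $K$ are nonnegative, $\pm G$ attains a value of at least this order in $[U,2^\alpha U]$. This proves the theorem.\qed

\section{The edge of the strip: Proofs of Theorems \ref{expsum} and \ref{edge}}
Here $k\ge2$ is an integer, $x$ is large, $x\le X\le x^2$, $y=\log x$ and $\rho=1+y^{-5}$. For $y^{100}\le P\le x$, the interval $(P,\rho P]$ contains $\gg Py^{-6}$ primes.

\subsection{A multilinear estimate}

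\begin{proposition}\label{multi}
Fix $j\ge1$. Let $P_0\ge y^{100j}$ and $P_0^{3k}\le P_1,\dots,P_j\le Z$, and let $\mathcal P_i$ be the set of primes in $(P_i,\rho P_i]$. Let $s$ and $M$ be positive integers with
\[
s^j\ge y^{100k+1},\qquad(2Z)^{2jks}\le M\le x^{1/(k+1)}.
\]
Then, for any coefficients $|b(m)|\le1$,
\[
\sum_{p\in\mathcal P_0}\sum_{q_1\in\mathcal P_1}\cdots\sum_{q_j\in\mathcal P_j}\sum_{m\le M}b(m)e\Big(\frac X{(pq_1\cdots q_jm)^k}\Big)\ll_j\frac M{y^3}\prod_{i=0}^j|\mathcal P_i|.
\]
\end{proposition}

\begin{proof}
The integers $n_m=\lfloor X/m^k\rfloor$, $m\le M$, are distinct, since $M^{k+1}\le X$. Replacing $X/m^k$ by $n_m$ changes each term by $O(1/P_0)$.

\emph{Step 1: sampling.} For $i\le j$ and $t\le s$, choose $q_{i,t}\in\mathcal P_i$ uniformly and independently. For $\mathbf t\in\{1,\dots,s\}^j$, put
\[
d_{\mathbf t}=\prod_iq_{i,t_i}^k,\qquad D=\prod_{i,t}q_{i,t}^k,\qquad T_p(n)=s^{-j}\sum_{\mathbf t}e\Big(\frac n{p^kd_{\mathbf t}}\Big).
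\]
Then $d_{\mathbf t}\mid D$, $p\nmid D$ and $D\le\sqrt M$. Choose $p\in\mathcal P_0$ and $m\le M$ uniformly as well. The average to be estimated is $\mathbb E\,b(m)T_p(n_m)+O(1/P_0)$.

Call $n$ \emph{bad for $p$} if $|T_p(n)|>y^{-3}$. It suffices to show that $n_m$ is bad for $p$ with probability $O(y^{-3})$.

\emph{Step 2: bad integers occupy few classes.} Let $r$ be the least integer with $y^{100r}\ge2P_0$, so that $r\le y$. Let $E_p$ be the proportion of tuples $(\mathbf t_1,\dots,\mathbf t_{2r})$ with
\begin{equation}\label{energy}
\sum_{l\le r}d_{\mathbf t_l}^{-1}\equiv\sum_{l>r}d_{\mathbf t_l}^{-1}\pmod{p^k}.
\end{equation}
For any integer $n$, expansion and orthogonality give
\[
\sum_{a\bmod p^k}|T_p(n+Da)|^{2r}\le p^kE_p.
\]
So, within any one class modulo $D$, the integers bad for $p$ occupy at most $L_p:=y^{6r}p^kE_p$ classes modulo $p$. We claim that, for each $p$,
\begin{equation}\label{list}
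\mathbb E\,L_p\ll P_0^{1/4}.
\end{equation}

The tuples whose two halves are permutations of each other have proportion at most $r!s^{-jr}\le y^{-100kr}\le p^{-k}$. For any other tuple, \eqref{energy} says that $p^k\mid f$, where $f$ is a nonzero multilinear polynomial of degree $j$ in the independent variables $\xi_{i,t}=q_{i,t}^{-k}\bmod p^k$. Its nonzero coefficients are at most $r$ in modulus, and hence prime to $p$.

For $1\le v\le k$, a given value of $\xi_{i,t}$ modulo $p^v$ confines $q_{i,t}$ to at most $k$ classes. Counting all the integers of $(P_i,\rho P_i]$ in these classes shows that this value has probability $O(yp^{-v})$.

It follows by induction that a nonzero multilinear polynomial $f$ of degree at most $j'\le j$, whose nonzero coefficients are prime to $p$, satisfies
\[
\mathbb P(p^v\mid f)\ll y^{j'}p^{-v}\qquad(0\le v\le k).
\]
Indeed, this is clear for constants. Otherwise, as in the Schwartz--Zippel lemma, write $f=\xi f_1+f_0$, where $f_1\ne0$ and the variable $\xi$ occurs in neither $f_0$ nor $f_1$. If $p^{v'}\,\|\,f_1$ with $v'<v$, then $p^v\mid f$ confines $\xi$ to one class modulo $p^{v-v'}$. Sum over $v'$, add the probability that $p^v\mid f_1$, and apply the induction hypothesis to $f_1$.

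Thus $\mathbb E\,E_p\ll y^jp^{-k}$. Since $y^{6r}\le y^6(2P_0)^{3/50}$ and $P_0\ge y^{100j}$, we obtain \eqref{list}.

\emph{Step 3: the larger sieve.} Fix the $q_{i,t}$, and partition $\{1,\dots,M\}$ into at most $D$ sets $\mathcal C$ according to $n_m\bmod D$. Let $N_p(\mathcal C)$ count the pairs $(m,m')\in\mathcal C^2$ with $p\mid n_m-n_{m'}$. By Step 2 and the Cauchy--Schwarz inequality, at most $(L_pN_p(\mathcal C))^{1/2}$ elements $m\in\mathcal C$ have $n_m$ bad for $p$.

For $m\ne m'$, we have $0<|n_m-n_{m'}|\le x^2$, so this difference has at most $y$ prime factors in $\mathcal P_0$. The mean of $N_p(\mathcal C)$ over $p$ is therefore at most $|\mathcal C|+|\mathcal C|^2y^8/P_0$.

Let $\overline L$ be the mean of $L_p$ over $p$. By Cauchy--Schwarz again, the proportion of pairs $(p,m)$ with $n_m$ bad for $p$ is at most
\[
\frac{\overline L^{1/2}}M\sum_{\mathcal C}\Big(|\mathcal C|^{1/2}+\frac{|\mathcal C|y^4}{\sqrt{P_0}}\Big)\le\overline L^{1/2}\Big(\sqrt{\frac DM}+\frac{y^4}{\sqrt{P_0}}\Big)\ll\frac{\overline L^{1/2}y^4}{\sqrt{P_0}}.
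\]
By \eqref{list}, the expectation of this is $O(y^4P_0^{-3/8})=O(y^{-3})$.
\end{proof}

\subsection{Proof of Theorem \ref{expsum}}
Take
\[
s=\lceil y^{\e/4}\rceil,\quad j=\lceil4(100k+1)/\e\rceil,\quad Y=y^{100j},\quad\log Z=y^{-\e/2}\log N.
\]
Note that $\log Z\ge y^{\e/2}$. The intervals $(P,\rho P]$ with $P=Y\rho^i\le Z$, $i\ge0$, will be called \emph{cells}. A cell is \emph{occupied} by $n$ if it contains a prime factor of $n$. Call $n$ \emph{good} if it has the following two properties.
\begin{enumerate}
\item No cell contains two prime factors of $n$, counted with multiplicity.
\item There is a first occupied cell $(P_0,\rho P_0]$, and at least $j$ cells with $P\ge P_0^{3k}$ are occupied.
\end{enumerate}

The sum of $1/p$ is $O(y^{-5})$ over one cell and $O(\log y)$ over all cells. So $O(Ny^{-4})$ integers $n\le2N$ fail (1).

Suppose $n$ satisfies (1) but fails (2). Choose $V=Y^{2^l}$ with $V\le P_0<V^2$, or $V=Y$ if no cell is occupied. Then $n$ has fewer than $j$ prime factors in
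\[
\mathcal E_V=(Y,Z]\setminus(V,V^{7k}].
\]
The sum of $1/p$ over $\mathcal E_V$ is $\log(\log Z/\log Y)+O(1)$. Apply \eqref{mult} to the function $f(n)=\prod_{p\mid n,\,p\in\mathcal E_V}(\log y)^{-1}$, which is at least $(\log y)^{-j}$ for these $n$. There are $O(\log y)$ choices of $V$, so the number of such $n\le2N$ is
\[
\ll N(\log y)^{j+1}\frac{\log Y}{\log Z}\ll\frac{Ny^{2\e/3}}{\log N}.
\]

A good $n$ factors uniquely as $pq_1\cdots q_jm$. Here $p$ lies in the first occupied cell, and $q_1<\dots<q_j$ lie in the first $j$ occupied cells $(P_i,\rho P_i]$ with $P_i\ge P_0^{3k}$. Once these cells are fixed, the primes range freely over them. The cofactor $m$ is subject to conditions depending only on the cells: it satisfies (1), and it occupies no cell with $P\le P_0$ or $P_0^{3k}\le P\le P_j$.

Put $\Pi=P_0\cdots P_j$, and replace the condition $N<n\le N'$ by $N<\Pi m\le N'$. This affects only integers $n$ in $(N,\rho^{j+1}N]\cup(N',\rho^{j+1}N']$, of which there are $O(Ny^{-5})$.

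Proposition \ref{multi} now applies with $M=\lfloor2N/\Pi\rfloor$, because $M\ge\sqrt N\ge(2Z)^{2jks}$. Summing over the cells, we find that the good integers contribute
\[
\ll Ny^{-5}+Ny^{-3}\Big(\sum_{p\le2Z}\frac1p\Big)^{j+1}\ll Ny^{-2}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{edge}}
We may assume $\e<1$. We have
\begin{align*}
\sum_{n\le x}\sigma_{-1}^{(k)}(n)&=\sum_{d\le x^{1/k}}\frac1d\Big\lfloor\frac x{d^k}\Big\rfloor\\
&=\zeta(k+1)x-\frac{\log x}{2k}-\sum_{d\le x^{1/k}}\frac1d\psi\Big(\frac x{d^k}\Big)+O(1).
\end{align*}
Split the last sum into dyadic ranges $N<d\le2N$ and use partial summation.

The ranges with $\log N<y^\e$ contribute $O(y^\e)$ trivially. If $2N>x^{1/(k+1)}$, then \eqref{vdc} bounds a range by $O\big((x/N^{k+2})^{1/3}+(N^k/x)^{1/2}\big)$, and these bounds sum to $O(1)$.

In each remaining range, use \eqref{et} with $H=y^2$, and Theorem \ref{expsum} with $X=hx$. This gives $O(y^{2\e/3}\log y/\log N)$. The sum over dyadic $N$ is $O(y^{2\e/3}\log^2y)=O(y^\e)$.\qed

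\section{Concluding remarks}
These results do not determine the true order of $\Delta_{z,k}(x)$. In the range $-1/2<z<k/2$, the upper bound $x^{B+\e}$ remains open. For $0\le z<(k-1)/4$, which includes the asymmetric divisor problem, our negative values fall short of the expected exponent $\mu$. The argument of Section 6 would give $\mu-\e$ if Proposition \ref{ind} held with $M=Q^{1+\e}$.

At $z=-1$, the jumps of the summatory function show that the error term is $\Omega(\log\log x)$, so a gap remains there as well. At the opposite edge $z=k$, the relevant phases are $(x/n)^{1/k}$. They lack the congruence structure used in Proposition \ref{multi}, and our method does not apply to them.

\end{document}
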